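\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title{Sharp Exponential Stability of a Linearized Compressible
Flow-Structure PDE Model on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linearized compressible viscous flow which is convected by an
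ambient field $\U$ and coupled to a clamped plate. For solenoidal $\U$ of
class $H^1$, exponential decay is proved on every bounded Lipschitz domain,
with or without drag. When the dissipation is coercive, the rate is at least
$c(1+\|\U\|_{L^3})^{-2}$, and both the power $2$ and the exponent $3$ are
optimal. We then treat small $\dv\U$ and a small material derivative term on
the interface. Finally, for $C^1$ fields of any size, on smooth or piecewise
smooth convex domains, we compute the essential growth bound exactly. This
gives a necessary and sufficient condition for exponential stability, and shows
that neither smallness assumption can be dropped.
\end{abstract}

\section{Introduction}

\subsection{The PDE Model}

Let $\cO\subset\mathbb{R}^3$ be a bounded, connected Lipschitz domain with
outward unit normal $\n$. The plate occupies a nonempty open subset $\Omega$ of
the plane $\{x_3=0\}$. We assume that $\Omega$ is a relatively open part of
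$\partial\cO$ on which $\n=e_3$, and we put $S=\partial\cO\setminus\Omega$. The
pressure $p$, the flow velocity $\bu$ and the plate displacement $w$ satisfy
\begin{align}
&\left\{\begin{array}{ll}
p_t+\U\cdot\nabla p+\theta(\dv\U)p+\dv\bu=0&\text{in }\cO,\\
\bu_t+\U\cdot\nabla\bu-\dv\sigma(\bu)+\eta\bu+\nabla p=0&\text{in }\cO,\\
(\sigma(\bu)\n-p\n)\cdot\tau=0\ \text{ for all tangential }\tau&\text{on }\partial\cO,\\
\bu\cdot\n=0\ \text{ on }S,\qquad \bu\cdot\n=w_t+\bb\cdot\nabla w&\text{on }\Omega,
\end{array}\right.\label{flow}\\
&\left\{\begin{array}{l}
w_{tt}+\Delta^2w+[2\nu\partial_{x_3}u_3+\lambda\dv\bu-p]_\Omega=0\quad\text{in }\Omega,\\
w=0,\quad\nabla w=0\quad\text{on }\partial\Omega.
\end{array}\right.\label{plate}
\end{align}
Here $\sigma(\bu)=2\nu\epsilon(\bu)+\lambda(\dv\bu)I$, where $\epsilon(\bu)$ is
the symmetric gradient, $\nu>0$ and $\lambda\ge0$. The drag coefficient is
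$\eta\geq0$, and $\theta\in\{0,1\}$. With
$\mathbf V_0=\{\phi\in\mathbf H^1(\cO):\phi\cdot\n=0\text{ on }\partial\cO\}$,
our standing assumptions are
\[
\U\in\mathbf V_0,\qquad\dv\U\in L^\infty(\cO),\qquad
\bb\in W^{1,\infty}(\Omega;\mathbb{R}^2).
\]

The choice $\theta=0$, $\bb=0$ is the model of Avalos and Geredeli \cite{AG17}.
Taking $\bb=\U|_\Omega$ gives the material derivative coupling of \cite{AGW19}.
The value $\theta=1$ keeps the continuity equation in conservation form.

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\cO)$, of $L^2(\Omega)$, or of the energy space $\cH$ below, according to
the arguments. The norms of $H^1(\cO)$ and $L^2(\partial\cO)$ are $\|\cdot\|_1$
and $\|\cdot\|_{\partial\cO}$. The mean of $q$ over $\cO$ is $\langle q\rangle$.
Spaces are real, and are complexified when spectra are discussed. We set
\[
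N=1+\|\U\|_{L^3},\quad d=\|\dv\U\|_{L^\infty},\quad
\ell=\|\bb\|_{W^{1,\infty}},\quad\gamma=\frac1{2\nu+\lambda},\quad
Lw=\bb\cdot\nabla w.
\]
Unless stated otherwise, positive constants $c,C$ depend only on
$\cO,\Omega,\nu,\lambda,\eta$.

\section{Preliminaries}

States $\Phi=[p,\bu,w,v]$, with $v$ standing for $w_t$, belong to
\[
\cH=L^2(\cO)\times\mathbf L^2(\cO)\times H^2_0(\Omega)\times L^2(\Omega),\qquad
\|\Phi\|^2=\|p\|^2+\|\bu\|^2+\|\Delta w\|^2+\|v\|^2.
\]
For $p\in L^2(\cO)$, let $\U\cdot\nabla p$ denote the distribution
$\dv(p\U)-p\dv\U$. Define
\begin{gather*}
\cT p=-\U\cdot\nabla p-\theta(\dv\U)p,\qquad
D(\cT)=\{p\in L^2(\cO):\U\cdot\nabla p\in L^2(\cO)\},\\
a(\bu,\phi)=(\sigma(\bu),\epsilon(\phi))+\eta(\bu,\phi),\\
\cV=\{(\phi,z)\in\mathbf H^1(\cO)\times H^2_0(\Omega):
\phi\cdot\n=z\text{ on }\Omega,\ \phi\cdot\n=0\text{ on }S\}.
\end{gather*}
We say that $\Phi\in D(\cA)$, with
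$\cA\Phi=[\cT p-\dv\bu,\,\dot\bu,\,v,\,\dot v]\in\cH$, if:
\begin{enumerate}
\item[(A.i)] $p\in D(\cT)$, $\bu\in\mathbf H^1(\cO)$ and $v\in H^2_0(\Omega)$;
\item[(A.ii)] $\bu\cdot\n=v+Lw$ on $\Omega$ and $\bu\cdot\n=0$ on $S$;
\item[(A.iii)] for all $(\phi,z)\in\cV$,
\begin{equation}\label{weak}
(\dot\bu,\phi)+(\dot v,z)+a(\bu,\phi)+(\U\cdot\nabla\bu,\phi)
-(p,\dv\phi)+(\Delta w,\Delta z)=0.
\end{equation}
\end{enumerate}
This is the weak form of (\ref{flow})--(\ref{plate}). The following result is
proved in Section \ref{s:energy}.

\begin{theorem}\label{well}
The operator $\cA$ generates a $C_0$-semigroup on $\cH$. If $\dv\U=0$ and
$\bb=0$, then solutions $\Phi(t)=e^{\cA t}\Phi_0$ satisfy
\begin{equation}\label{energy}
\|\Phi(t)\|^2+2\int_0^ta(\bu,\bu)\,ds=\|\Phi_0\|^2.
\end{equation}
\end{theorem}

When $\U\in\mathbf H^3(\cO)$, $\theta=0$ and $\bb=0$, Green's formula shows that
$\cA$ extends the generator of \cite{AGW18,AG17}. The two operators therefore
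coincide.

Let $w_*\in H^2_0(\Omega)$ solve $\Delta^2w_*=1$, and put
\[
\Phi_*=[1,0,w_*,0],\qquad
m(\Phi)=(\Phi,\Phi_*)=\int_\cO p+\int_\Omega w,\qquad
\cH_0=\{\Phi:m(\Phi)=0\}.
\]
The state $\Phi_*$ is steady whenever $\theta\dv\U=0$ and $Lw_*=0$. Our explicit
rates use the condition
\begin{enumerate}
\item[(K)] $\eta>0$, or no nonzero rigid motion is tangent to $S$.
\end{enumerate}
Korn's inequality gives $\|\bu\|_1^2\le C(a(\bu,\bu)+\|\bu\|^2)$ in all cases.
Under (K), the usual compactness argument improves this to
$\|\bu\|_1^2\le Ca(\bu,\bu)$ for fields with $\bu\cdot\n=0$ on $S$.

\section{Statement of Main Results and Literature}

\subsection{The Main Results}

The first result needs no further assumption on the geometry or on the
regularity of $\U$.

\begin{theorem}\label{main}
Let $\dv\U=0$ and $\bb=0$.

(a) There are $M\ge1$ and $\delta>0$, depending also on $\U$, such that
$\|e^{\cA t}\Phi_0\|\le Me^{-\delta t}\|\Phi_0\|$ for all $t\ge0$ and
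$\Phi_0\in[Null(\cA)]^\perp$.

(b) If (K) holds, then $[Null(\cA)]^\perp=\cH_0$ and
\[
\|e^{\cA t}\|_{\mathcal L(\cH_0)}\le
2\exp\Big(-\frac{ct}{(1+\|\U\|_{L^3})^2}\Big),\qquad t\ge0.
\]

(c) If (K) holds, then for all $A,\varepsilon>0$ and $1\le s<3$ there is a
solenoidal $\U\in\mathbf C_c^\infty(\cO)$ with $\|\U\|_{L^3}=A$,
$\|\U\|_{L^s}\le\varepsilon$, and
\[
\|e^{\cA t}\|_{\mathcal L(\cH_0)}\ge1-\frac{Ct}{A^2},\qquad t\ge0.
\]
\end{theorem}

\begin{remark}
Consider estimates $Me^{-\delta t}$ with a fixed prefactor $M\geq2$. By (b) and
(c), the best $\delta$ valid for all fields with $\|\U\|_{L^3}\le A$ is of exact
order $A^{-2}$ as $A\to\infty$. No such estimate holds uniformly on a ball of
$L^s$ with $s<3$.
\end{remark}

Next we allow $\dv\U\ne0$ and $\bb\ne0$, so that the energy need not decrease.
The field $\U$ itself may still be large.

\begin{theorem}\label{small}
Assume (K). There is $c>0$ such that the following holds whenever
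$d+\ell\le cN^{-2}$. The operator $\cA$ has a real eigenvalue $\mu$, with
$|\mu|\le C(d+\ell)$ and eigenvector $\Psi$, and there is a closed invariant
hyperplane $\cH_s$ such that
\[
\cH=\mathbb{R}\Psi\oplus\cH_s,\qquad
\|e^{\cA t}\|_{\mathcal L(\cH_s)}\le2e^{-ct/N^2}.
\]
Moreover:

(a) If $\theta=0$ and $\bb=0$, then $\mu=0$ and $\Psi=\Phi_*$.

(b) If $(1-\theta)\dv\U=0$ and $\dv\bb=0$, then $\mu=0$ and $\cH_s=\cH_0$.

(c) For any fixed $(\U,\bb)$, the eigenvalue $\mu(s)$ belonging to $(s\U,s\bb)$
satisfies
\[
\lim_{s\to0}\frac{\mu(s)}{s}=\frac1{\|\Phi_*\|^2}\int_\Omega w_*\dv\bb.
\]
\end{theorem}

\begin{remark}
Part (b) gives exponential decay on $\cH_0$ with the material derivative in
place. Part (c) shows that, when $\dv\bb\ne0$, arbitrarily weak ambient flows
can be unstable. In case (a) with $\dv\U\ne0$, formula (\ref{mass}) below shows
that $\cH_0$ is not invariant. The decaying hyperplane then differs from
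$\cH_0$, the space on which the results of \cite{AG20,G20} are formulated.
\end{remark}

For fields of arbitrary size we use the following class of domains, which
contains convex polyhedra, circular cylinders and hemispheres.
\begin{enumerate}
\item[(G)] Either $\partial\cO$ is of class $C^2$, or $\cO$ is convex and
$\partial\cO\setminus\Sigma$ is a $C^2$ surface with bounded curvatures, for some
finite union $\Sigma$ of compact Lipschitz arcs.
\end{enumerate}
If (G) holds and $\U\in\mathbf C^1(\overline\cO)$, then $\U$ generates a flow
$X_t$ on $\cO$. By subadditivity, the limit
\[
\omega_\U=\lim_{t\to\infty}\ \sup_{x\in\cO}\ \frac{1-2\theta}{2t}
\int_0^t\dv\U(X_s(x))\,ds
\]
exists, and $|\omega_\U|\le d/2$. Let $\omega_\ess$ be the essential growth bound
of $e^{\cA t}$ (see the Appendix). We call the system \emph{exponentially stable
modulo steady states} if $\|e^{\cA t}-\Pi\|\le Me^{-\delta t}$ for some $M$, some
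$\delta>0$ and some finite rank projection $\Pi$ onto $Null(\cA)$.

\begin{theorem}\label{large}
Assume (G) and $\U\in\mathbf C^1(\overline\cO)$. For every $t>0$ the operator
\[
\Phi\mapsto e^{\cA t}\Phi-[e^{-\gamma t}e^{\cT t}p,0,0,0]
\]
is compact on $\cH$, and
\[
\omega_\ess=\omega_\U-\frac1{2\nu+\lambda}.
\]
The system is exponentially stable modulo steady states if and only if
$\omega_\U<1/(2\nu+\lambda)$, $\cA$ has no eigenvalue $\zeta\ne0$ with
$\operatorname{Re}\zeta\ge0$, and $Null(\cA^2)=Null(\cA)$.
\end{theorem}

It follows that decay does not hold for all ambient fields.

\begin{corollary}\label{fail}
(a) In the setting of Theorem \ref{large}, suppose that $\U(x_0)=0$ and
$(1-2\theta)\dv\U(x_0)>2/(2\nu+\lambda)$ at some $x_0\in\cO$. Then the norm of
$e^{\cA t}$ on every closed subspace of finite codimension grows exponentially.
There are such fields in $\mathbf C_c^\infty(\cO)$ with arbitrarily small
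$\mathbf H^2$ norm.

(b) Let $\Omega$ be the unit disc, with polar angle $\vartheta$, and let
$\cO=\Omega\times(-1,0)$ and $\eta>0$. Let $\U=A(-x_2,x_1,0)$ and
$\bb=\U|_\Omega$. The system is exponentially stable modulo steady states if and
only if
\[
|A|<A_c:=\inf_{w\in H_0^2(\Omega),\ \partial_\vartheta w\neq0}
\frac{\|\Delta w\|}{\|\partial_\vartheta w\|}.
\]
\end{corollary}

\subsection{Literature}

For $\U=0$, exponential stability is due to Chueshov \cite{Ch}. Avalos and
Geredeli \cite{AG17} proved it for solenoidal $\U\in\mathbf H^3(\cO)$ and
$\eta>0$, on convex domains with angles below $2\pi/3$. Their proof is a
resolvent estimate which relies on $H^2$ regularity for the Stokes system.
In \cite{AG20}, and in Geredeli's time domain treatment \cite{G20}, $\dv\U$ is
allowed to be small in terms of $\|\U\|_{H^3}$. The domains in \cite{G20} are
curvilinear polyhedra with convex edges and corners. Theorems \ref{main} and
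\ref{small} remove these restrictions on the geometry, lower $H^3$ to $H^1$, and
give the optimal dependence on $\U$.

For $\bb=\U|_\Omega$, wellposedness was proved in \cite{AGW19} and the null
space was studied in \cite{G20}. We know of no earlier decay or instability
result for that system. The papers \cite{G21a,G21b} prove boundedness and strong
stability, for small $\U$, of a different system, in which $\U\cdot\nabla w$ also
enters the relation between the two plate variables. That variant is not
treated here.

Several of our tools come from earlier work. Multipliers with divergence $-p$
appear in \cite{Ch,G20}, where they are gradients of Neumann solutions. We use
Bogovski\u{\i}'s operator instead, as Fang, Zi and Zhang \cite{FZZ} did for the
compressible Navier--Stokes equations. Its boundedness in negative norms is what
controls $\U\cdot\nabla p$. Changing the inner product by a lifting of
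$\U\cdot\nabla w$ is an idea from \cite{AGW19,G21a}. The proof of Theorem
\ref{small} is an invariant cone argument of a standard kind.

Theorem \ref{large} rests on the effective viscous flux; see Lions \cite{Li}.
For the essential spectrum of uncoupled compressible flows, see \cite{FFMM}. The
examples in Theorem \ref{main}(c) are built from Gavrilov's Euler flow
\cite{Gav}. The threshold in Corollary \ref{fail}(b) is the analogue of the
classical critical speed of a spinning disc.

\section{Some Supporting Results}

Differential relations below are derived for data in $D(\cA)$. Their integrated
forms extend to $\cH$ by density.

\subsection{The Transport Operator}

\begin{lemma}\label{transport}
The operator $\cT$ generates a $C_0$-group on $L^2(\cO)$. Its adjoint is
$\cT^*=\U\cdot\nabla+(1-\theta)\dv\U$, with domain $D(\cT)\supset W^{1,6}(\cO)$.
Also $(\cT p,p)=(\frac12-\theta)(p\dv\U,p)$ on $D(\cT)$.
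\end{lemma}

\begin{proof}
Let $p\in D(\cT)$ and $\beta_k(s)=k\arctan(s^2/k)$. By Theorem \ref{DL}, the
field $F=\beta_k(p)\U$ satisfies
\[
\dv F=\beta_k'(p)\,\U\cdot\nabla p+\beta_k(p)\dv\U\in L^2(\cO).
\]
We claim that $\int_\cO\dv F=0$. By a partition of unity, it suffices to
consider $\varphi F$, with $\varphi$ supported in a chart where
$\cO=\{\rho>0\}$, $\rho=f(y_1,y_2)-y_3$ and $f$ is Lipschitz. Testing with
$\chi_\varepsilon=\min(1,(\rho/\varepsilon-1)_+)$ gives
\[
\Big|\int_\cO\chi_\varepsilon\dv(\varphi F)\Big|\le
\frac{k\pi}{2\varepsilon}\int_{\varepsilon<\rho<2\varepsilon}
|\varphi|\,|\U\cdot\nabla\rho|.
\]
The vector $\nabla\rho$ is independent of $y_3$ and is normal to the boundary.
Since $\U\in\mathbf V_0$, the right side tends to $0$ with $\varepsilon$. This
proves the claim.

Letting $k\to\infty$, dominated convergence gives
$2(\U\cdot\nabla p,p)+(p\dv\U,p)=0$. Thus
$\mathcal K=\U\cdot\nabla+\frac12\dv\U$ is skew-symmetric on $D(\cT)$. Testing
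with $C_c^\infty(\cO)$ shows that $D(\mathcal K^*)\subset D(\cT)$, so
$\mathcal K$ is skew-adjoint. The assertions follow from
$\cT=-\mathcal K+(\frac12-\theta)\dv\U$ and $\U\in\mathbf L^6(\cO)$.
\end{proof}

For $\bu,\phi\in\mathbf H^1(\cO)$, H\"older's inequality and density give
\begin{equation}\label{conv}
|(\U\cdot\nabla\bu,\phi)|\le CN\|\bu\|_1\|\phi\|_1,\qquad
(\U\cdot\nabla\bu,\bu)=-\tfrac12(\bu\dv\U,\bu).
\end{equation}

\subsection{A Lifting of Plate Data}

\begin{lemma}\label{lift}
There is a bounded operator $R:L^2(\Omega)\to\mathbf L^2(\cO)$ which maps
$H^1_0(\Omega)$ boundedly into $\mathbf H^1(\cO)$, with $Rg=ge_3$ on $\Omega$ and
$Rg=0$ on $S$. For $g\in C_c^\infty(\Omega)$, the field $Rg$ is smooth and
vanishes near $S$. For $z\in H^2_0(\Omega)$ and $\phi\in\mathbf H^1(\cO)$,
\begin{equation}\label{RL}
\|RLz\|_1\le C\ell\|\Delta z\|,\qquad|(RLz,\phi)|\le C\ell\|z\|\,\|\phi\|_1.
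\end{equation}
\end{lemma}

\begin{proof}
Since $\partial\cO$ is locally a Lipschitz graph, we can cover
$\overline\Omega$ by finitely many balls $B_j$ and choose $h>0$ and vectors
$\tau_j$, with $\tau_j\cdot e_3=1$, such that $y-s\tau_j\in\cO$ for
$y\in\Omega\cap B_j$ and $0<s<h$. Let $\varphi_j\in C_c^\infty(B_j)$ sum to $1$
on $\overline\Omega$. Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi(s)=0$ for
$s\ge h/2$. On the $j$th prism define
\[
(R_jg)(y-s\tau_j)=\chi(s)\varphi_j(y)g(y)e_3,
\]
and extend by zero. Put $R=\sum_jR_j$.

The stated properties of $Rg$ are clear for $g\in C_c^\infty(\Omega)$, and the
bounds and traces extend by density. The first inequality in (\ref{RL}) follows
because $Lz\in H^1_0(\Omega)$. The adjoint is
\[
R^*\phi(y)=\sum_j\varphi_j(y)\int_0^h\chi(s)\phi_3(y-s\tau_j)\,ds,
\]
and it maps $\mathbf H^1(\cO)$ boundedly into $H^1(\Omega)$. The second
inequality follows from $(RLz,\phi)=-(z,\dv(\bb R^*\phi))$.
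\end{proof}

Since $\cV$ contains $\mathbf C_c^\infty(\cO)\times\{0\}$ and all pairs $(Rz,z)$,
it is dense in $\mathbf L^2(\cO)\times L^2(\Omega)$. Hence (\ref{weak})
determines $\dot\bu$ and $\dot v$ uniquely.

\subsection{A Basic Energy Relation}\label{s:energy}

For $\Phi\in\cH$ put $\by=\bu-RLw$, and introduce the equivalent Hilbert norm
\[
\|\Phi\|_*^2=\|p\|^2+\|\by\|^2+\|\Delta w\|^2+\|v\|^2.
\]
If $\Phi$ satisfies (A.i) and (A.ii), then $(\by,v)\in\cV$, and we set
\[
Q(\Phi)=(\cT p-\dv\bu,p)+(p,\dv\by)-a(\bu,\by)-(\U\cdot\nabla\bu,\by)-(RLv,\by).
\]

\begin{proposition}\label{Qprop}
For $\Phi\in D(\cA)$ we have $(\cA\Phi,\Phi)_*=Q(\Phi)$. For every $\Phi$
satisfying (A.i) and (A.ii),
\begin{equation}\label{Q}
|Q(\Phi)+a(\bu,\bu)|\le\tfrac d2\|\Phi\|^2
+C\ell\big(N\|\bu\|_1+(1+\ell)\|\Phi\|\big)\big(\|\Delta w\|+\|v\|\big).
\end{equation}
\end{proposition}

\begin{proof}
The identity is (\ref{weak}) with $(\phi,z)=(\by,v)$. With $\mathbf g=RLw$, Lemma
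\ref{transport} and (\ref{conv}) give
\begin{align*}
Q(\Phi)+a(\bu,\bu)={}&(\tfrac12-\theta)(p\dv\U,p)+\tfrac12(\bu\dv\U,\bu)
-(p,\dv\mathbf g)\\
&+a(\bu,\mathbf g)+(\U\cdot\nabla\bu,\mathbf g)-(RLv,\by).
\end{align*}
Now apply (\ref{conv}) and (\ref{RL}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{well}]
By (\ref{Q}) and Korn's inequality, there is $\omega=\omega(\U,\bb)$ with
\begin{equation}\label{quasi}
Q(\Phi)\le-\tfrac12a(\bu,\bu)+\omega\|\Phi\|_*^2.
\end{equation}
So $\cA-\omega$ is dissipative for $(\cdot,\cdot)_*$. Fix a large $\zeta>\omega$
and $f=[f_1,f_2,f_3,f_4]\in\cH$. To each $(\by,v)\in\cV$ associate the state
$\Phi$ with
\[
w=\zeta^{-1}(v+f_3),\qquad\bu=\by+RLw,\qquad p=(\zeta-\cT)^{-1}(f_1-\dv\bu).
\]
Then $(\zeta-\cA)\Phi=f$ exactly when (\ref{weak}) holds with
$\dot\bu=\zeta\bu-f_2$ and $\dot v=\zeta v-f_4$.

This is a variational problem on $\cV$. Its bounded bilinear form is the left
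side of (\ref{weak}) for $f=0$. On the diagonal this form equals
$\zeta\|\Phi\|_*^2-Q(\Phi)$. By (\ref{quasi}), Korn's inequality and
$v=\zeta w$, it dominates a positive multiple of
$\|\by\|_1^2+\|\Delta v\|^2$. The Lax--Milgram and Lumer--Phillips theorems give
generation. Finally, (\ref{energy}) is Proposition \ref{Qprop} with $d=\ell=0$.
\end{proof}

Using $\cT^*1=(1-\theta)\dv\U$ and (A.ii), we also obtain, along solutions,
\begin{equation}\label{mass}
\frac{d}{dt}m(\Phi)=(1-\theta)\int_\cO p\dv\U+\int_\Omega w\dv\bb.
\end{equation}

\subsection{A Lyapunov Functional}

With $\mathcal B$ as in Theorem \ref{Bog}, define
\[
\xi=Rw-\mathcal B(p+\dv Rw),\qquad G(\Phi)=(\bu,\xi)+(v,w).
\]

\begin{lemma}\label{mult}
We have $|G(\Phi)|\le C\|\Phi\|^2$ and, along solutions,
\begin{equation}\label{G}
\frac{d}{dt}G\le-\|\Phi\|^2+2\|v\|^2
+C\big(|m|+(N+d+\ell)\|\bu\|_1\big)\|\Phi\|.
\end{equation}
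\end{lemma}

\begin{proof}
We have $(\xi,w)\in\cV$, $\|\xi\|_1\le C\|\Phi\|$ and $\dv\xi=-p+m/|\cO|$.
Testing (\ref{weak}) with $(\xi,w)$ gives
\[
\frac{d}{dt}G=-\|p\|^2-\|\Delta w\|^2+\|v\|^2+m\langle p\rangle
-a(\bu,\xi)-(\U\cdot\nabla\bu,\xi)+(\bu,\xi_t),
\]
where $\xi_t=Rv-\mathcal B(p_t+\dv Rv)$. Let $q\in W^{1,6}(\cO)$. Since
$\by-Rv\in\mathbf V_0$, Lemma \ref{transport} gives
\[
(p_t+\dv Rv,q)=(p,\U\cdot\nabla q+(1-\theta)q\dv\U)+(\by-Rv,\nabla q)
-(\dv RLw,q).
\]
By H\"older's inequality, this is at most
$C(N+d+\ell)\|\Phi\|\,\|q\|_{W^{1,6}}$. Theorem \ref{Bog} therefore gives
$\|\xi_t\|_{L^{6/5}}\le C(N+d+\ell)\|\Phi\|$. The embedding $H^1\subset L^6$ and
(\ref{conv}) now yield (\ref{G}).
\end{proof}

\begin{proposition}\label{lyap}
Assume (K). There are constants $c_0,c_1,\Lambda>0$ such that, if
$d+\ell\le c_0N^{-2}$, then some quadratic form $\cE$ on $\cH$ satisfies
\begin{equation}\label{E}
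\tfrac12\|\Phi\|^2\le\cE(\Phi)\le2\|\Phi\|^2,\qquad
\frac{d}{dt}\cE\le-\delta(\cE-\Lambda m^2),\qquad\delta=c_1N^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $c_0\le1$. By (A.ii), $\|v\|\le C\|\bu\|_1+C\ell\|\Phi\|$. Thus, for small
$c_0$, Lemma \ref{mult} and (K) give a constant $C_1\ge1$, independent of $c_0$,
with
\[
|G|\le C_1\|\Phi\|^2,\qquad
\frac{d}{dt}G\le-\tfrac12\|\Phi\|^2+C_1N^2a(\bu,\bu)+C_1m^2.
\]
Since $N^2\ell^2\le\ell$, inequality (\ref{Q}) gives
\begin{equation}\label{star}
\frac{d}{dt}\|\Phi\|_*^2\le-a(\bu,\bu)+C(d+\ell)\|\Phi\|^2.
\end{equation}
Put $\varepsilon=(4C_1N^2)^{-1}$ and $\cE=\|\Phi\|_*^2+\varepsilon G$. Decrease
$c_0$ so that the coefficient $C(d+\ell)$ in (\ref{star}) is at most
$\varepsilon/4$, and so that
$\big|\|\Phi\|_*^2-\|\Phi\|^2\big|\le\frac14\|\Phi\|^2$. Then the bounds on $\cE$
hold, and
\[
\frac{d}{dt}\cE\le-\frac\varepsilon4\|\Phi\|^2+C_1\varepsilon m^2.
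\]
Take $\delta=\varepsilon/8$ and $\Lambda=8C_1$.
\end{proof}

\subsection{Concerning Weakly Convergent Data}

In this subsection constants may also depend on $\U$ and $\bb$, and in Lemma
\ref{wk} on $T$. Condition (K) is not assumed. Put
\[
\varrho(\Phi)=|m(\Phi)|+\|\bu\|+\|\bu\|_{\partial\cO}+\|\Delta w\|+\|v\|.
\]

\begin{lemma}\label{wk}
Let $T>0$, and let $\Phi_k(t)$ be solutions with $\Phi_k(0)\in D(\cA)$ and
$\Phi_k(0)\rightharpoonup0$ in $\cH$. Then
\[
\int_0^T\varrho(\Phi_k)^2\,dt\to0,\qquad
\|\bu_k(T)\|+\|\Delta w_k(T)\|+\|v_k(T)\|\to0.
\]
\end{lemma}

\begin{proof}
The $\Phi_k$ are uniformly bounded on $[0,T]$, and $\Phi_k(t)\rightharpoonup0$
for each $t$. By (\ref{quasi}), the $\bu_k$ are bounded in
$L^2(0,T;\mathbf H^1)$. By compactness of the embeddings, the quantities
$m(\Phi_k(t))$, $\|\bu_k(t)\|_{H^{-1}}$ and $\|w_k(t)\|_{H^1}$ tend to zero for
each $t$, and hence in $L^2(0,T)$. Ehrling's inequality
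\[
\|\bu\|+\|\bu\|_{\partial\cO}\le\varepsilon\|\bu\|_1+C_\varepsilon\|\bu\|_{H^{-1}}
\]
and (A.ii) then show that $\|\bu_k\|$, $\|\bu_k\|_{\partial\cO}$ and $\|v_k\|$
tend to zero in $L^2(0,T)$.

Testing (\ref{weak}) with $(Rw,w)$ gives
\begin{align*}
\|\Delta w\|^2={}&-\frac d{dt}\big[(\bu,Rw)+(v,w)\big]+(\bu,Rv)+\|v\|^2\\
&-a(\bu,Rw)-(\U\cdot\nabla\bu,Rw)+(p,\dv Rw).
\end{align*}
Since $\|Rw\|_1\le C\|w\|_{H^1}$, it follows that
$\int_0^T\|\Delta w_k\|^2\to0$.

Finally, let $e_k=\|\Phi_k\|_*^2-\|p_k\|^2$. By (\ref{quasi}) and the pressure
equation,
\[
e_k'\le-a(\bu_k,\bu_k)+C(1+\|\bu_k\|_1)\le C.
\]
So $e_k(T)\le\tau^{-1}\int_0^Te_k+C\tau$ for $0<\tau<T$. Let $k\to\infty$, and
then $\tau\to0$.
\end{proof}

\begin{proposition}\label{qc}
If $\dv\U=0$, then $\omega_\ess<0$, for every $\bb$.
\end{proposition}

\begin{proof}
By (\ref{Q}), Korn's inequality and (\ref{G}),
\[
\frac d{dt}\|\Phi\|_*^2\le-c\|\bu\|_1^2+C\varrho(\|\bu\|_1+\|\Phi\|),\qquad
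\frac d{dt}G\le-\|\Phi\|^2+C(\varrho+\|\bu\|_1)\|\Phi\|.
\]
For small $\varepsilon>0$, the form $\cE=\|\Phi\|_*^2+\varepsilon G$ is therefore
equivalent to $\|\Phi\|^2$ and satisfies $\cE'\le-\delta\cE+C\varrho^2$ for some
$\delta>0$. By Lemma \ref{wk} and density, weakly null unit data satisfy
$\limsup_k\|\Phi_k(T)\|^2\le Ce^{-\delta T}$, with $C$ independent of $T$. By
(\ref{essnorm}), $\omega_\ess\le-\delta/2$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

\textbf{Part (a).} Let $\cA\Phi=\zeta\Phi$, with $\operatorname{Re}\zeta\ge0$ and
$\zeta\ne0$. By (\ref{energy}), the dissipation of $\bu$ vanishes, so $\bu$ is a
(complex) rigid motion. Then $v=u_3|_\Omega$ is affine and belongs to
$H^2_0(\Omega)$, so $v=0$. Thus $\bu$ is tangent to all of $\partial\cO$.

The real rigid motions tangent to $\partial\cO$ form a space of dimension at most
one. Indeed, tangency to $\Omega$ makes them horizontal, and no nonzero
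translation is tangent to the boundary of a bounded domain. So $\bu$ is a complex
multiple of a real rigid motion $\mathbf r\in\mathbf V_0$. Test (\ref{weak}) with
$(\mathbf r,0)$. Since $\dv\mathbf r=0$ and
$(\U\cdot\nabla\mathbf r,\mathbf r)=0$, we get $\zeta(\bu,\mathbf r)=0$, so
$\bu=0$. Now (\ref{weak}) shows that $p$ is constant. Hence $\zeta p=\cT p=0$ and
$\zeta w=v=0$, so $\Phi=0$.

Thus zero is the only eigenvalue in the closed right half plane. It has no Jordan
chain, because the semigroup is bounded. By Proposition \ref{qc} and Theorem
\ref{EN}, $e^{\cA t}$ converges exponentially in norm to a projection onto
$Null(\cA)$. This projection is a contraction, and so it is orthogonal. This
proves (a).

\medskip

\textbf{Part (b).} If $\cA\Phi=0$, then $v=0$, and $\bu=0$ by (\ref{energy}) and
(K). By (\ref{weak}), $p$ is constant and $w=pw_*$. So
$[Null(\cA)]^\perp=\cH_0$. This space is invariant by (\ref{mass}). On it,
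(\ref{E}) gives $\|\Phi(t)\|^2\le4e^{-\delta t}\|\Phi_0\|^2$ with
$\delta=c_1N^{-2}$.

\medskip

\textbf{Part (c).} Take $(\mathbf V,P)$ from Theorem \ref{Gavr}. After rescaling
and adding a constant to $P$, both are supported in the open unit ball $B$, and
$\|\mathbf V\|_{L^3}=1$. Multiplying the Euler equation by $x$ gives
$\int|\mathbf V|^2=-3\int P$. Hence $P$ is not constant on $B$.

Choose $x_0$ and $r\le1$ with $x_0+r\overline B\subset\cO$. With $x'=(x-x_0)/r$,
set
\[
\U=\frac Ar\mathbf V(x'),\qquad q=r^{-3/2}P(x'),\qquad
\phi=\frac{r^{-1/2}}A\mathbf V(x').
\]
Then $\|\U\|_{L^3}=A$, and $\|\U\|_{L^s}=Ar^{3/s-1}\|\mathbf V\|_{L^s}$ is at most
$\varepsilon$ for small $r$. Also
\[
\U\cdot\nabla q=0,\qquad\U\cdot\nabla\phi=-\nabla q,\qquad\dv\phi=0,\qquad
a(\phi,\phi)\le CA^{-2}.
\]
Put $\Psi=[q,\phi,0,0]\in D(\cA)$. The pressure equation and (\ref{weak}) give,
for every solution,
\[
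\frac d{dt}(\Phi,\Psi)=(\bu,\nabla q)-a(\bu,\phi)+(\bu,\U\cdot\nabla\phi)
=-a(\bu,\phi).
\]
Let $\Psi_0$ be the orthogonal projection of $\Psi$ onto $\cH_0$. Then
\[
\|\Psi_0\|\ge\inf_{k\in\mathbb{R}}\|P-k\|_{L^2(B)}>0,
\]
uniformly in $A$ and $r$. Start from $\Phi_0=\Psi_0/\|\Psi_0\|$. Since $\Phi(t)$
stays in $\cH_0$,
\[
\|\Phi(t)\|\ge\frac{(\Phi(t),\Psi)}{\|\Psi_0\|}
\ge1-\frac{C\sqrt t}A\Big(\int_0^ta(\bu,\bu)\Big)^{1/2}.
\]
By (\ref{energy}), the integral equals $\frac12(1-\|\Phi(t)\|^2)$, which is at most
$1-\|\Phi(t)\|$. Hence $1-\|\Phi(t)\|\le C^2t/A^2$. \qed

\section{The Proof of Theorem \ref{small}}

Let $\cE,\delta,\Lambda$ be as in Proposition \ref{lyap}. Increase $\Lambda$ so
that the form $J=\cE-4\Lambda m^2$ satisfies $J(\Phi_*)<0$. By (\ref{mass}),
$|m'|\le\kappa\sqrt\cE$ with $\kappa=C(d+\ell)$. Choose $c$ so small that
$8\sqrt\Lambda\,\kappa\le\delta$. Then
\[
J'+\frac\delta2J\le-\frac\delta2\cE-\delta\Lambda m^2
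+8\Lambda\kappa|m|\sqrt\cE\le-\frac\delta4\cE,
\]
and therefore
\begin{equation}\label{cone}
e^{\delta T/2}J(\Phi(T))+\frac\delta4\int_0^Te^{\delta t/2}\cE(\Phi(t))\,dt
\le J(\Phi_0).
\end{equation}

\textbf{Step 1 (the hyperplane).} Let $\cH_s$ be the invariant linear space of
data for which
\[
I(\Phi_0)=\int_0^\infty e^{\delta t/2}\cE(\Phi(t))\,dt<\infty.
\]
For such data the first term of (\ref{cone}) tends to zero along some sequence
$T\to\infty$. Thus $\frac\delta4I\le J$ on $\cH_s$. In particular
$\Phi_*\notin\cH_s$, and $\cH_s$ is closed by Fatou's lemma.

Any two dimensional subspace contains, for each $T$, a unit vector $\Phi_0^T$
with $m(e^{\cA T}\Phi^T_0)=0$. For this vector, (\ref{cone}) gives
$\frac\delta4\int_0^Te^{\delta t/2}\cE\le2$. A limit point of the $\Phi_0^T$ as
$T\to\infty$ is a unit vector of $\cH_s$. So $\cH_s$ has codimension one.

On $\cH_s$ we have $J\ge0$, that is, $\Lambda m^2\le\cE/4$. Hence (\ref{E}) and
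Gronwall's inequality give
\[
\|e^{\cA t}\|_{\mathcal L(\cH_s)}\le2e^{-3\delta t/8}.
\]

\textbf{Step 2 (the eigenvalue).} On the line $\cH/\cH_s$ the semigroup acts as
$e^{\mu t}$ for some real $\mu$. Choose $\Psi_1\in D(\cA)\setminus\cH_s$. Then
$h=(\cA-\mu)\Psi_1\in\cH_s$, and
\[
e^{\cA t}\Psi_1=e^{\mu t}\Psi_1+\int_0^te^{\mu(t-s)}e^{\cA s}h\,ds.
\]
So the growth bound of the semigroup lies between $\mu$ and
$\max(\mu,-3\delta/8)$.

By (\ref{cone}), the orbit of $\Phi_*$ stays in $\{J<0\}$. There $\|\Phi\|$ is
comparable to $|m|$, and $|m'|\le2\sqrt\Lambda\,\kappa|m|$. The norm of this orbit
therefore lies between positive multiples of $e^{-2\sqrt\Lambda\kappa t}$ and
$e^{2\sqrt\Lambda\kappa t}$. Since $\Phi_*\notin\cH_s$ and
$2\sqrt\Lambda\,\kappa\le\delta/4$, we conclude that
$|\mu|\le2\sqrt\Lambda\,\kappa\le\delta/4$. Consequently
\[
\Psi=\Psi_1+\int_0^\infty e^{-\mu s}e^{\cA s}h\,ds
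\]
is well defined, lies outside $\cH_s$, and satisfies $\cA\Psi=\mu\Psi$.

\textbf{Step 3 (the special cases).} In case (a), $\Phi_*$ is steady and lies
outside $\cH_s$. In case (b), $m$ is conserved by (\ref{mass}). Then
$\cH_s\subset\cH_0$, so these hyperplanes agree, and $\mu=0$.

For (c), normalize the eigenvector $\Psi^s=[p^s,\bu^s,w^s,v^s]$ to unit length.
Along its orbit $\cE'=2\mu\cE\ge-\frac\delta2\cE$, so (\ref{E}) gives
$\Lambda m(\Psi^s)^2\ge1/4$. As $s\to0$ we have $\mu(s)\to0$. Hence
$v^s=\mu(s)w^s\to0$, and $\bu^s\to0$ in $\mathbf H^1$ by (\ref{star}). Passing to
the limit in (\ref{weak}), every weak limit point of $\Psi^s$ is a nonzero
multiple of $\Phi_*$. By (\ref{mass}),
\[
\frac{\mu(s)}s\,m(\Psi^s)=(1-\theta)\int_\cO p^s\dv\U+\int_\Omega w^s\dv\bb.
\]
Since $\int_\cO\dv\U=0$ and $m(\Phi_*)=\|\Phi_*\|^2$, part (c) follows. \qed

\section{The Proofs of Theorem \ref{large} and Corollary \ref{fail}}

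In this section (G) holds, $\U\in\mathbf C^1(\overline\cO)$, and constants may
depend on $\U$, $\bb$ and $T$. We begin with a version of a classical identity
(compare \cite[Section 3.1]{Gr}) for the form
\[
\Gamma(\xi,\phi)=\sum_{i,j}(\partial_i\xi_j,\partial_j\phi_i)-(\dv\xi,\dv\phi).
\]

\begin{lemma}\label{Gam}
For $\xi,\phi\in\mathbf V_0$,
\[
|\Gamma(\xi,\phi)|\le C\|\xi\|_{\partial\cO}\|\phi\|_{\partial\cO}.
\]
If $g\in H^2_0(\Omega)$, $\psi\in H^2(\cO)$ and $\nabla\psi\in\mathbf V_0$, then
$\Gamma(Rg,\nabla\psi)=-(\Delta g,\psi|_\Omega)$.
\end{lemma}

\begin{proof}
For $\xi$ of class $C^1$ up to the boundary and $\phi\in\mathbf V_0$, Green's
formula and approximation give
\[
\Gamma(\xi,\phi)=\int_{\partial\cO}(\phi\cdot\nabla\xi)\cdot\n.
\]
Taking $\xi=Rg$ with $g\in C_c^\infty(\Omega)$ proves the second assertion, by
density. If $\xi$ is tangential and vanishes near $\Sigma$, the integrand equals
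$-\xi\cdot(\phi\cdot\nabla\n)$, which gives the first assertion for such $\xi$.
(For a $C^2$ boundary take $\Sigma=\emptyset$.)

It remains to see that these fields are dense in $\mathbf V_0$. The truncations
$\xi\min(1,k/|\xi|)$ reduce matters to bounded $\xi$. The $r$-neighborhood of
$\Sigma$ has volume $O(r^2)$. Hence logarithmic cutoffs which vanish near $\Sigma$
converge to $1$ in $H^1$, and we may assume that $\xi$ vanishes near $\Sigma$.

Let $\tilde\n$ be a $C^1$ field which equals $\n$ on the part of the boundary
near the support of $\xi$. Let $\xi_k\to\xi$ be smooth approximations supported
near that support. The fields $\xi_k-(\xi_k\cdot\tilde\n)\tilde\n$ are tangential
and converge to $\xi-(\xi\cdot\tilde\n)\tilde\n$. The remainder
$(\xi\cdot\tilde\n)\tilde\n$ lies in $\mathbf H^1_0(\cO)$, so it is a limit of
test fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
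\textbf{Step 1 (compactness).} Fix $T>0$ and let $\Phi_k$ be as in Lemma
\ref{wk}. By that lemma and the density of $D(\cA)$, it suffices to prove
\begin{equation}\label{goal}
\|p_k(T)-e^{-\gamma T}e^{\cT T}p_k(0)\|\to0.
\end{equation}
We omit the index $k$ in the computation. For $h\in D(\cT)$ with $\|h\|\le1$, put
$q(t)=e^{-\gamma(T-t)}e^{\cT^*(T-t)}h$. Then
\begin{equation}\label{dual}
\frac d{dt}(p,q)=(\gamma p-\dv\bu,q).
\end{equation}
Let $\psi(t)$ be the mean zero solution of $\Delta\psi=q-\langle q\rangle$,
$\partial_\n\psi=0$. By Theorem \ref{Neu}, $\|\psi\|_{H^2}\le C$ and
$\nabla\psi\in\mathbf V_0$. For $\chi\in H^1(\cO)$ we have
$|(q_t,\chi)|=|(q,\gamma\chi-\cT\chi)|\le C\|\chi\|_1$. Hence also
$\|\psi_t\|_1\le C$. These bounds are uniform in $h$ and in $t\in[0,T]$.

Test (\ref{weak}) with $(\nabla\psi,0)$. Since
$(\epsilon(\bu),\nabla^2\psi)=\Gamma(\bu,\nabla\psi)+(\dv\bu,\Delta\psi)$, we
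obtain
\begin{equation}\label{flux}
\gamma^{-1}(\gamma p-\dv\bu,q-\langle q\rangle)
=(\bu_t,\nabla\psi)+2\nu\Gamma(\bu,\nabla\psi)
+(\eta\bu+\U\cdot\nabla\bu,\nabla\psi).
\end{equation}
After an integration by parts, the last term is $O(\|\bu\|)$. Write
$\bu=\xi+RLw+Rw_t$. Then $\xi\in\mathbf V_0$, and its trace is the tangential part
of $\bu$. By Lemma \ref{Gam} and (\ref{RL}),
\[
\Gamma(\bu,\nabla\psi)=-(\Delta w_t,\psi|_\Omega)
+O(\|\bu\|_{\partial\cO}+\|\Delta w\|).
\]
Also $|(\gamma p-\dv\bu,\langle q\rangle)|\le C\varrho(\Phi)$. Put
$Z=(\bu,\nabla\psi)-2\nu(\Delta w,\psi|_\Omega)$. Then (\ref{dual}), (\ref{flux})
and the bound on $\psi_t$ give
\[
\Big|\frac d{dt}\big[(p,q)-\gamma Z\big]\Big|\le C\varrho(\Phi).
\]
The integral of the right side over $[0,T]$ tends to zero, by Lemma \ref{wk}. The
pairs $(\nabla\psi,\psi|_\Omega)$ lie in a fixed compact subset of
$\mathbf L^2(\cO)\times L^2(\Omega)$. Thus $Z(0)$ and $Z(T)$ tend to zero,
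uniformly in $h$. Taking the supremum over $h$ proves (\ref{goal}).

\textbf{Step 2 (the growth bound).} Let $x^*$ be a boundary point nearest to
$x\in\cO$. Under (G), the boundary has a unique tangent or supporting plane at
$x^*$, and the normals at nearby regular points converge to its normal. So
$\U(x^*)\cdot(x-x^*)=0$. Along a trajectory of $\U$, the distance $\rho$ to
$\partial\cO$ thus satisfies $|\rho'|\le C\rho$. This shows that $X_t$ is a flow on
$\cO$.

Its Jacobian is $j_t(x)=\exp\int_0^t\dv\U(X_s(x))\,ds$. The method of
characteristics gives a $C_0$-group whose generator is contained in $\cT$, and so
equals $\cT$. Hence
\[
(e^{\cT t}p)\circ X_t=j_t^{-\theta}p,\qquad
\|e^{\cT t}p\|^2=\int_\cO j_t^{1-2\theta}p^2.
\]
Using unit vectors which concentrate at a point, we see that the norm and the
essential norm of $e^{\cT t}$ agree. By Step 1,
\begin{equation}\label{exact}
\|e^{\cA t}\|_\ess=e^{-\gamma t}\sup_\cO j_t^{1/2-\theta},\qquad t>0.
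\end{equation}
So $\omega_\ess=\omega_\U-\gamma$.

\textbf{Step 3 (the criterion).} The three conditions are sufficient by Theorem
\ref{EN}. Conversely, exponential convergence to a finite rank operator forces
$\omega_\ess<0$. It also excludes nonzero eigenvalues with
$\operatorname{Re}\zeta\ge0$ and Jordan chains at zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fail}]
(a) We have $j_t(x_0)=e^{t\dv\U(x_0)}$, so the essential norm in (\ref{exact})
grows exponentially. It is a lower bound for the norm on any closed subspace of
finite codimension. For an example, take $\U=r\mathbf W((x-x_0)/r)$, where
$\mathbf W\in\mathbf C_c^\infty(\mathbb{R}^3)$, $\mathbf W(0)=0$ and
$(1-2\theta)\dv\mathbf W(0)>2\gamma$. Then $\|\U\|_{H^2}=O(r^{1/2})$.

(b) Here $\dv\U=0$, $\dv\bb=0$ and $\omega_\U=0$. Rotations about the $x_3$-axis
commute with $\cA$. The complexified space therefore splits into invariant angular
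modes $\cH^j$, $j\in\mathbb{Z}$, and $Lw=ijAw$ on $\cH^j$. Put $\tilde v=v+ijAw$, so
that $(\bu,\tilde v)\in\cV$ and $v_t=\tilde v_t-ijA\tilde v-j^2A^2w$. Test
(\ref{weak}) with the conjugate of $(\bu,\tilde v)$, take real parts, and use the
pressure equation. This gives $E_j'=-2a(\bu,\overline\bu)$, where
\[
E_j=\|p\|^2+\|\bu\|^2+\|\tilde v\|^2+\|\Delta w\|^2-j^2A^2\|w\|^2.
\]

Let $|A|<A_c$, so that each $E_j$ is positive definite on $\cH^j$. Suppose that
$\Phi\in\cH^j$ is an eigenvector with $\operatorname{Re}\zeta\ge0$. Then $\bu=0$,
hence $\tilde v=0$, and $p$ is constant. If $j=0$, it follows that $\zeta=0$ and
$\Phi$ is a multiple of $\Phi_*$. If $j\ne0$, then $p=0$, $w\ne0$ and $\zeta=-ijA$.
The plate equation then gives $\|\Delta w\|=|A|\,\|\partial_\vartheta w\|$, which is
impossible. There is no Jordan chain at zero, since $m\circ\cA=0$ and
$m(\Phi_*)\neq0$. Theorem \ref{large} gives stability.

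Now let $|A|\ge A_c$. By compactness, $A_c$ is positive and is attained by some
complex valued $W$ in a single mode $j\ne0$. This function satisfies
$\Delta^2W=j^2A_c^2W$. Put $\Phi_0=[0,0,W,-ijAW]$.

If $|A|=A_c$, then $\Phi_0$ is an eigenvector with eigenvalue $-ijA\ne0$. If
$|A|>A_c$, then $E_j(\Phi(t))\le E_j(\Phi_0)<0$ for all $t$, so $\Phi(t)$ does not
tend to zero. But zero is the only steady state in $\cH^j$. Indeed, for a steady
state $v=0$, and $E_j'=0$ gives $\bu=0$, hence $\tilde v=0$, $w=0$ and $p=0$. In both
cases stability fails.
\end{proof}

\section{Appendix}

We state here the known results used above.

\begin{theorem}[Bogovski\u{\i}'s operator; see \cite{GHH}]\label{Bog}
On a bounded Lipschitz domain $\cO$ there is a bounded linear operator
$\mathcal B:L^2(\cO)\to\mathbf H^1_0(\cO)$ with
$\dv\mathcal Bf=f-\langle f\rangle$ and
\[
\|\mathcal Bf\|_{L^{6/5}}\le C\sup\{(f,q):\|q\|_{W^{1,6}(\cO)}\le1\}.
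\]
\end{theorem}

\begin{theorem}[consequence of {\cite[Lemma II.1]{DL}}]\label{DL}
Let $\U\in\mathbf H^1_{loc}$, $p\in L^2_{loc}$ and $\U\cdot\nabla p\in L^1_{loc}$. If
$\beta\in C^1(\mathbb{R})$ is bounded and has bounded derivative, then
$\U\cdot\nabla\beta(p)=\beta'(p)\,\U\cdot\nabla p$ in the sense of distributions.
\end{theorem}

\begin{theorem}[{\cite[Theorem and Section 3]{Gav}}]\label{Gavr}
There are a nonzero $\mathbf V\in\mathbf C_c^\infty(\mathbb{R}^3)$ and a function
$P\in C^\infty(\mathbb{R}^3)$ such that
\[
\mathbf V\cdot\nabla\mathbf V+\nabla P=0,\qquad\dv\mathbf V=0,\qquad
\mathbf V\cdot\nabla P=0.
\]
\end{theorem}

\begin{theorem}[{\cite[Chapters 2 and 3]{Gr}}]\label{Neu}
Let $\cO$ be bounded, and either convex or of class $C^2$. For mean zero
$f\in L^2(\cO)$, the mean zero solution of $\Delta\psi=f$, $\partial_\n\psi=0$
satisfies $\|\psi\|_{H^2}\le C\|f\|$.
\end{theorem}

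The essential norm of a Hilbert space operator $B$ is its distance from the
compact operators. Equivalently,
\begin{equation}\label{essnorm}
\|B\|_\ess=\sup\Big\{\limsup_k\|B\Phi_k\|:\ \|\Phi_k\|=1,\
\Phi_k\rightharpoonup0\Big\}.
\end{equation}
The essential growth bound of a semigroup is
$\omega_\ess=\lim_{t\to\infty}t^{-1}\log\|e^{\cA t}\|_\ess$.

\begin{theorem}[{\cite[Section V.3]{EN}}]\label{EN}
If $\omega_\ess<0$, then the spectrum of $\cA$ in $\{\operatorname{Re}\zeta\ge0\}$
consists of finitely many eigenvalues of finite algebraic multiplicity. If $\Pi$ is
the sum of their Riesz projections, then
$\|e^{\cA t}(I-\Pi)\|\le Me^{-\delta t}$ for some $M$ and some $\delta>0$.
\end{theorem}

\end{document}
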